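\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{LeABC}{Lemma}
\renewcommand{\theLeABC}{\Alph{LeABC}}
\newtheorem{ThmABC}[LeABC]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathsf K}
\newcommand{\One}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\LLL}{\mathcal L}
\newcommand{\TTT}{\mathcal T}
\newcommand{\UUU}{\mathcal U}
\newcommand{\VVV}{\mathcal V}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fr}{\mathfrak r}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\cone}{cone}
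\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ver}{Ver}

\begin{document}

\title{Tensor ideals for Drinfeld doubles of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from Negron's finite generation theorem, we show that cohomological support for the Drinfeld double of a finite group scheme has the tensor product property and classifies the thick and the localizing tensor ideals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$. Its Drinfeld double is the Hopf algebra $D(G)=\mathcal O(G)\rtimes kG$, whose modules form the Drinfeld center of the representation category of $G$. Let $\K(D(G))$ be the homotopy category of injective $D(G)$-modules; its compact objects form $D^b(D(G))$. Every object has a cohomological support in the homogeneous spectrum of $H=H^*(D(G),k)$.

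\begin{ThmABC}\label{Th:Main}
Let $G$ be a finite group scheme over $k$.
\begin{enumerate}
\item Support gives a bijection between the localizing tensor ideals of $\K(D(G))$ and the subsets of $\Spec^h(H)$.
\item Support gives a bijection between the thick tensor ideals of $D^b(D(G))$ and the specialization closed subsets of $\Spec^h(H)$. Thus the Balmer spectrum of $D^b(D(G))$ is $\Spec^h(H)$.
\item We have $\supp(M\otimes M')=\supp(M)\cap\supp(M')$ for all objects $M,M'$.
\end{enumerate}
\end{ThmABC}

The same statements follow for the stable module category, with $\Proj(H)$ in place of $\Spec^h(H)$.

\subsubsection*{Related results}
For $kG$ in place of $D(G)$ the theorem is due to Benson, Iyengar, Krause, and Pevtsova \cite{BIKP}. For doubles, the classification of thick ideals and the tensor product property were proved by Negron and Pevtsova for height one Borel subgroups \cite{NP}, and by Friedlander and Negron for Frobenius kernels of smooth groups with a quasi-logarithm \cite{FN}; see also \cite{Fr}. The case of a general $G$ is raised as an open problem in \cite[Remark 1.3]{Ne}. A quasi-logarithm linearizes the conjugation action, and our main task is to do without any linearization.

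\subsubsection*{Finite generation of cohomology}
For a finite dimensional Hopf algebra $D$ put $H_D=H^*(D,k)$. Condition (fg) says that $H_D$ is a finitely generated algebra and that $H^*(D,M)$ is a finite $H_D$-module for all finite dimensional $M$. Negron's theorem \cite[Theorem 7.1]{Ne} states that $D(G)$ satisfies (fg) for every $G$. We quote it and do not reprove it.

One caveat is needed. The proof in the arXiv version of \cite{Ne} passes through an equivariant formality lemma that fails for some nonlinear actions; see Remark \ref{Re:formality}. Our arguments use no formality. They prove Theorem \ref{Th:Main} whenever $D(G)$ satisfies (fg), the usual standing hypothesis of support theory, with no other condition on $G$ or $p$. That this covers every $G$ rests on the statement of Negron's theorem.

\subsubsection*{Decomposition into fibers}
We work in the fibers of the map from $\Spec^h(H)$ to $\Spec^h(H^*(G,k))$. In \S\ref{Se:Main} the theorem is reduced to the following situation, which is in force in \S\S\ref{Se:Split}--\ref{Se:Fiber}.

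The field $k$ is algebraically closed, and $E\subseteq\mathbb G_a\subseteq\SL_2$ is a subgroup scheme of order $p^n>1$ that acts by automorphisms on an infinitesimal group scheme $N$. We put $R=\mathcal O(N)$, and the local Hopf algebra $D=R\rtimes kE$ satisfies (fg). We are given a closed point $\alpha\in\Proj(H_{kE})$ in the support of the Steinberg module $\St=\St_{n-1}$ of $\SL_2$. The fiber over $\alpha$ has a distinguished point $\Fn$, the inverse image of $\alpha$ under the restriction $H_D\to H_{kE}$.

\subsubsection*{Description of the fibers}
A finite dimensional $D$-module $X$ will be called \emph{split} if it has a filtration by submodules $0\subseteq X_0\subseteq\dots\subseteq X_\ell=X$ which splits over $kE$ and whose layers are killed by the augmentation ideal $R^+$. We view $R$ as the $D$-module $D\otimes_{kE}k$. It is isomorphic to $R^*=\Hom_{kE}(D,k)$, which contains $k$.

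\begin{LeABC}\label{Le:Split}
There is a split module $X$ with $X_0=k$ such that the inclusion $k\to X$ extends to a homomorphism $R^*\to X$.
\end{LeABC}

This is proved in \S\ref{Se:Split} by a purity argument.

\begin{LeABC}\label{Le:Zero}
Every object of $\K(D)$ with support $\{\Fn\}$ lies in the localizing subcategory generated by $R$.
\end{LeABC}

The proof occupies \S\S\ref{Se:Hopf}--\ref{Se:Zero}. By Sherman's form \cite{Sh} of the saturation theorem of Coulembier and Flake \cite{CF}, the module $\St\otimes X$ comes from a comodule over a free Hopf algebra in the category of tilting modules for $\SL_2$. Over that Hopf algebra we construct central self-maps by the vanishing line method of Hopkins and Smith \cite{HS}; see also \cite{Pa}.

\begin{LeABC}\label{Le:Fiber}
For every closed point $\Fm\in\Proj(H_D)$ over $\alpha$, the objects with support in $\{\Fm\}$ form a minimal localizing subcategory of $\K(D)$.
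\end{LeABC}

This is deduced from Lemma \ref{Le:Zero} in \S\ref{Se:Fiber}, using the map $(g,h)\mapsto(g,gh)$ of $N\times N$. The combination of a fiberwise analysis with tensor nilpotence appears in Lau's work \cite{La} on perfect complexes over stacks.

\section{Preliminaries}

\subsection{Support}
Let $D$ be a finite dimensional Hopf algebra with (fg). In our examples the antipode is an involution. The homotopy category $\K(D)$ of injective modules is monoidal and compactly generated by $D^b(D)$ \cite{Kr2}. We write $H^*(M)=\Hom^*(\One,M)$, and $\Loc(M)$ is the localizing subcategory generated by $M$.

For $\Fp\in\Spec^h(H_D)$ we use the functor $\Gamma_\Fp=\Gamma_\Fp\One\otimes-$ of \cite{BIK1}. Its image $\Gamma_\Fp\K(D)$ consists of the $\Fp$-local $\Fp$-torsion objects, and $\supp(M)=\{\Fp\mid\Gamma_\Fp M\ne0\}$. The object $\Gamma_\Fp\One$ is built from Koszul objects by homotopy colimits, so its construction commutes with exact monoidal functors that preserve coproducts. Since $H_D$ has finite Krull dimension, $\Loc(M)$ is generated by the objects $\Gamma_\Fp M$ \cite[\S3]{BIK2}.

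If $D$ is local, then $\One$ generates $\K(D)$. In this case every localizing subcategory is a two-sided ideal. Moreover $M$ is $\Fp$-local or $\Fp$-torsion iff this holds for $H^*(M)$, so $\Gamma_\Fp$ depends only on the algebra $D$ and not on its coproduct.

For a homomorphism $f\colon B\to D$, restriction extends to a coproduct preserving functor $f^*\colon\K(D)\to\K(B)$, whose right adjoint $f_*$ preserves coproducts. If $B$ is a Hopf subalgebra, then $D$ is free over $B$, so $B$ satisfies (fg) and $H_B$ is finite over $H_D$. There is then a left adjoint $f_!$ with $f_!f^*M\cong f_!\One\otimes M$. If in addition $B$ is local, it has no nontrivial characters, and $f_!\cong f_*$.

We use two known stratification theorems. For a finite group scheme $G$ and $\Fp\in\Proj(H_{kG})$, the localizing ideal $\Gamma_\Fp\K(kG)$ is minimal \cite{BIKP}. If $D$ is isomorphic as an algebra to the group algebra of a finite $p$-group, each $\Gamma_\Fp\K(D)$ is a minimal localizing subcategory \cite{BIK3}.

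\subsection{Connectedness}
The following is a form of Carlson's connectedness argument \cite{Ca}.

\begin{Lemma}\label{Le:connected}
If $\Gamma_\Fp\K(D)$ is generated by two localizing ideals with no nonzero morphisms between them in either direction, then one of them is zero.
\end{Lemma}

\begin{proof}
The category is the product of the two ideals, so it suffices to show that $\Gamma_\Fp\One$ is indecomposable. We have $\End^*(\Gamma_\Fp\One)=\Hom^*(\Gamma_\Fp\One,\One_\Fp)$. This is obtained from $H^*(\One_\Fp)$ by derived completion at the generators of $\Fp$, one after the other. As $H_D$ is noetherian, the result is the graded $\Fp$-adic completion of $(H_D)_\Fp$, which has no nontrivial idempotents.
\end{proof}

All self-maps below have even cohomological degree. A self-map $\theta$ of a dualizable object $C$ is \emph{central} if $\theta\otimes1-1\otimes\theta^*$ is nilpotent on $C\otimes C^*$. The two terms commute, so the difference becomes zero when $\theta$ is replaced by a large $p$-power.

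\begin{Lemma}\label{Le:dichotomy}
Let $D$ be local. Let $C$ be the $\Fp$-localization of a compact object, with $\Gamma_\Fp\One\in\Loc(C)$, and let $\theta$ be a central self-map of $C$. Put $Y=C\otimes(\One\kos\Fp)$, where $\One\kos\Fp$ is a Koszul object. Then $\Loc(Y)=\Gamma_\Fp\K(D)$, and $\theta\otimes1$ is nilpotent or invertible on $Y$.
\end{Lemma}

\begin{proof}
The category $\Loc(Y)$ contains $\Gamma_\Fp\One\otimes(\One\kos\Fp)$, which generates $\Gamma_\Fp\K(D)$. Since $\End^*(Y)$ has finite length over $(H_D)_\Fp$, we have $Y=Y'\oplus Y''$ with $\theta\otimes1$ nilpotent on $Y'$ and invertible on $Y''$.

The operator $\theta\otimes1\otimes1-1\otimes1\otimes\theta^*$ on $C\otimes W\otimes C^*$ is natural in $W$ and nilpotent for $W=\One$, hence nilpotent for every compact $W$. So a $p$-power of $\theta\otimes1$ lies in the center of $\End^*(Y)$, and $Y'$ and $Y''$ are orthogonal. Both are compact in $\Gamma_\Fp\K(D)$. By Lemma \ref{Le:connected} one of them is zero.
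\end{proof}

\subsection{Higher Verlinde categories}\label{Se:Ver}
Let $k$ be algebraically closed. Let $\TTT$ be the category of tilting modules for $\SL_2$, and $I_j$ the ideal of objects generated by the Steinberg module $\St_j$ of dimension $p^j$. Fix $n\ge1$ and write $\St=\St_{n-1}$. We need the following results.
\begin{enumerate}
\item[(V1)] There are a finite symmetric tensor category $\VVV=\Ver_{p^n}$ and a linear symmetric monoidal functor $\Phi\colon\TTT\to\VVV$. It induces a faithful functor on $\TTT/I_n$ and identifies $I_{n-1}/I_n$ with the projective objects of $\VVV$ \cite{BEO,Co1}. We put $S=\Phi(\St)$.
\item[(V2)] If $L\not\cong\One$ is simple in $\VVV$, then $\Sym^jL=0$ for large $j$ \cite{CFNO}. For every epimorphism $V\to\One$ in $\VVV$, the map $\Sym^jV\to\One$ splits for some $j>0$ \cite{Co2}.
\item[(V3)] Let $E\subseteq\mathbb G_a\subseteq\SL_2$ be a subgroup scheme of order $p^n$. Then $\St_n$ is free over $kE$, and for every finite dimensional $kE$-module $V$, the module $\St\otimes V$ is the restriction of a tilting module \cite[Theorem 3.2]{Sh}. For constant $E$ see also \cite{CF}.
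\end{enumerate}

The next fact is contained in \cite[\S1]{Sh}; we add a proof.

\begin{Lemma}\label{Le:points}
Let $E\cong(\mathbb Z/p)^r\times\mathbb G_{a(n-r)}$, and let $\alpha\in\Proj(H_{kE})$ be a closed point that does not come from a proper subgroup scheme. Then $\alpha\in\supp(\St)$ for a suitable embedding $E\subseteq\mathbb G_a$.
\end{Lemma}

\begin{proof}
Let $J$ be the radical of $kE$. Via rank varieties, $\alpha$ is a line in $J/J^2$, that is, a hyperplane $\Pi$ in the $n$-dimensional space $W=\Hom(E,\mathbb G_a)$. By hypothesis $\Pi$ contains no nonzero Frobenius stable subspace. Choose $0\ne z\in W$ with $z^{p^i}\in\Pi$ for $0\le i\le n-2$. Then $z,z^p,\dots,z^{p^{n-1}}$ is a basis of $W$, so $z$ is an embedding.

As a coalgebra, $\mathcal O(E)$ is the space of polynomials in $z$ of degree less than $p^n$. The line $\alpha$ is spanned by the Hasse derivative of order $p^{n-1}$. This kills $\St$, the space of polynomials of degree less than $p^{n-1}$.
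\end{proof}

\section{Split modules}\label{Se:Split}

In this section we prove Lemma \ref{Le:Split}. Let $\omega\colon\K(D)\to\K(kE)$ be the restriction, with right adjoint $\omega_*$. Let $\iota\colon\K(kE)\to\K(D)$ be the inflation, with right adjoint $F$ given by $R$-invariants. Then $\omega\iota$ and $F\omega_*$ are the identity, and $F$ is conservative. A morphism is a \emph{pure monomorphism} if it is injective on $\Hom(Y,-)$ for all compact $Y$.

\begin{Lemma}\label{Le:pure}
Let $v\colon Z\to\omega_*\omega Z$ be the unit. If $F(v)$ is a pure monomorphism, so is $v$.
\end{Lemma}

\begin{proof}
For free modules over a local Hopf algebra, an integral identifies coinvariants with invariants. Hence the $k$-linear dual $Z\mapsto Z^*$ commutes with $F$, $\omega$, and $\omega_*$, and we have $\Hom(Y,Z^*)\cong\Hom(\One,Y\otimes Z)^*$ for all $Y$. The functor $\Hom(\One,Y\otimes-)$ is homological and preserves coproducts, so it is injective on pure monomorphisms \cite{Kr1}. It follows that a morphism in $\K(D)$ or $\K(kE)$ is a pure monomorphism iff its dual is a split epimorphism.

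Put $W=(\omega Z)^*$, so $v^*\colon\omega_*W\to Z^*$. By hypothesis $F(v^*)\colon W\to F(Z^*)$ has a section $s$. The functor $F$ sends $v^*\circ\omega_*(s)$ to the identity. So this composition is an isomorphism, and $v^*$ is a split epimorphism.
\end{proof}

\begin{Lemma}\label{Le:strict}
For $V\in D^b(kE)$, the image of $\iota V$ in the stable module category of $D$ is isomorphic to a split module.
\end{Lemma}

\begin{proof}
Split modules are closed under tensor products, duals, and $kE$-split extensions. The augmentation ideal of $D$ is split, because its submodules $(R^+)^jD$ have $kE$-free layers for $j\ge1$. So in the stable category, the class of split modules is closed under shifts, and under cones of morphisms that are stably zero over $kE$.

This class contains all inflated modules, and therefore the inflation of every bounded complex of finite free $kE$-modules. Every $V$ is an extension of a shifted module by such a complex.
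\end{proof}

\begin{proof}[Proof of Lemma \ref{Le:Split}]
A \emph{cell} for $Z\in\K(D)$ is a morphism $c\colon\iota V\to Z$ with $V$ compact and $\omega(c)=0$. Put $Z_0=\One$, let $Z_{j+1}$ be the cone of the sum of all cells for $Z_j$, and let $Z$ be the homotopy colimit. By compactness every cell for $Z$ is zero. This says that $F(v)$ is a pure monomorphism. By Lemma \ref{Le:pure}, every morphism from a compact object to $Z$ that is killed by $\omega$ is zero.

Let $\xi\colon(R^*/k)[-1]\to\One$ be the fiber of $k\to R^*$. Then $\omega(\xi)=0$, so $\xi$ becomes zero in $Z$. Its source is compact, so it becomes zero in a finite cell subcomplex. The attaching maps of this subcomplex are still cells, because $\omega$ turns inclusions of subcomplexes into split monomorphisms. We obtain $\One=Y_0\to\dots\to Y_r$, where each term is the cone of a cell for the previous one, and $\One\to Y_r$ factors through $R^*$.

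By Lemma \ref{Le:strict}, each step is represented in the stable category by a $kE$-split extension with split quotient. Hence $\One\to Y_r$ is represented by the inclusion $k=X_0\subseteq X$ into a split module. This inclusion extends to $R^*$ up to a map that factors through an injective module, and such a map extends as well.
\end{proof}

\section{Commutative Hopf algebras in $\VVV$}\label{Se:Hopf}

In this section, a \emph{connected} algebra is graded by a weight $w\ge0$, with components in $\VVV$ and with $\One$ in weight zero. It may also have a cohomological degree $s$, which contributes Koszul signs. An \emph{invariant} is a homogeneous morphism from $\One$. All $\Ext$ objects are internal ones, computed by the bar complex.

Since the tensor product of $\VVV$ is exact, the usual homological algebra of connected Hopf algebras applies. The argument of Milnor and Moore \cite{MM} shows that a connected Hopf algebra is flat over a Hopf subalgebra $P'$, with a filtration whose layers are free modules $P'\otimes V$. This suffices for the Cartan--Eilenberg spectral sequence. We will use repeatedly:
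\begin{enumerate}
\item[$(*)$] In a multiplicative spectral sequence, the $p$-th power of a central element of even degree is a cycle. So if only finitely many differentials can be nonzero on its powers, some $p$-power is a permanent cycle.
\end{enumerate}

\subsection{Finite generation}

\begin{Lemma}\label{Le:invariants}
A finitely generated connected commutative algebra $A$ in $\VVV$ is finite over the subalgebra generated by finitely many invariants of even degree. In particular it is noetherian.
\end{Lemma}

\begin{proof}
We can replace $A$ by its even part. Let $V'\subset V$ be homogeneous subobjects of positive weight with simple quotient $L$. By (V2) there is $j>0$ such that $V^j\subseteq V'A$ if $L\not\cong\One$, and $V^j\subseteq V'A+aA$ for an invariant $a$ of positive weight if $L\cong\One$. Apply this along a composition series of a generating subobject. We get finitely many invariants modulo which $A$ has finite length.
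\end{proof}

The proof of the next result follows the depth argument of F\'elix, Halperin, and Thomas \cite{FHT}.

\begin{Prop}\label{Pr:fg}
If $P$ is a connected commutative Hopf algebra of finite length, then $\EE_P=\Ext_P(\One,\One)$ is a finitely generated commutative algebra.
\end{Prop}

\begin{proof}
The algebra $\EE_P$ is commutative because $P$ is a Hopf algebra. It is a connected Hopf algebra, being dual to $\Tor^P(\One,\One)$ for the commutative algebra $P$. For a connected commutative Hopf algebra $Q$, let $d(Q)\le\infty$ be the least $b$ with $\Ext^b_Q(\One,Q)\ne0$.

First, $d(\EE_P)$ is finite. Let $\Omega$ be the cobar algebra of $P^*$. The twisted tensor product $\Omega\otimes P^*$ is a finite semifree resolution of $\One$. So $\RHom_\Omega(\One,\Omega)$ is the complex that computes $\Ext_P(\One,P)$, which is nonzero because $P$ has a top weight. On the other hand, the bar resolution gives a complete filtration on $\RHom_\Omega(\One,\Omega)$ whose second page is $\Ext_{\EE_P}(\One,\EE_P)$. Hence this page is nonzero.

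Now suppose that $Q$ is not finitely generated and that $d(Q)$ is finite, and choose such a $Q$ with $d(Q)$ minimal. Let $Q'$ be a finitely generated Hopf subalgebra and $Q''=Q\otimes_{Q'}\One$. Then $Q''$ is not finitely generated. Since $Q'$ is noetherian and $Q$ is flat over it,
\[
\Ext^b_{Q'}(\One,Q)\cong\Ext^b_{Q'}(\One,Q')\otimes Q''.
\]
The change of rings spectral sequence gives $d(Q)\ge d(Q')+d(Q'')$. Thus $d(Q')=0$, so $Q'$ has a nonzero integral and is of finite length.

Hence $Q$ is an increasing union of Hopf subalgebras $Q_i$ of finite length, and these are Frobenius algebras. By the formula above, $\Ext_{Q_i}(\One,Q)$ vanishes in all weights below the top weight of $Q_i$, which tends to infinity. So $\RHom_Q(\One,Q)=\operatorname{Rlim}_i\RHom_{Q_i}(\One,Q)$ is zero, a contradiction.
\end{proof}

\subsection{Vanishing lines}
Let $P$ be a connected commutative Hopf algebra and $M$ a bounded complex of graded $P$-modules of finite length. The algebra $\EE_P(M)=\Ext_P(M,M)$ is the cohomology of the cobar complex with coefficients in $M\otimes M^*$. We call its invariants of bidegree $(s,w)$, with $s,w>0$ and $s$ even, self-maps of $M$ of \emph{slope} $s/w$. Centrality is defined as before, and a large $p$-power of a central self-map lies in the center of $\EE_P(M)$.

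For rational $\sigma>0$, the \emph{excess} of $(s,w)$ is $s-\sigma w$. We call $\EE_P(M)$ \emph{$\sigma$-bounded} if it vanishes in excess greater than some constant $c$. This property passes from $M$ to $M\otimes M'$, because $M'$ is a finite extension of shifts of trivial modules.

\begin{Lemma}\label{Le:lift1}
Let $P'\subseteq P$ be generated by the components of weight at most $m$, and let $\sigma\ge1/m$. Assume that $\EE_{P'}(M)$ is $\sigma$-bounded.
\begin{enumerate}
\item $\EE_P(M)$ is $\sigma$-bounded.
\item A self-map of $M$ of slope $\sigma$ is nilpotent if its restriction to $P'$ is nilpotent.
\item If $\zeta$ is an invariant of $\EE_{P'}$ of even degree and slope $\sigma$, then a power of $\zeta\cdot1$ is the restriction of a central self-map of $S\otimes M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $P''=P\otimes_{P'}\One$ and consider the multiplicative Cartan--Eilenberg spectral sequence
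\[
E_2^{a,*}=\Ext^a_{P''}(\One,\EE_{P'}(M))\Longrightarrow\EE_P(M).
\]
It is finite in each weight. The algebra $P''$ vanishes in weights $1,\dots,m$, so column $a$ vanishes in excess greater than $c-a\delta$, where $\delta=\sigma(m+1)-1>0$. This gives (1). It also shows that only finitely many columns meet the region of excess at least zero, which gives (2).

As $P$ is commutative, $P''$ acts trivially on $\EE_{P'}$. So $\zeta\cdot1$ lies in the center of $E_2$. Apply the functor $\Hom(\One,S\otimes S^*\otimes-)$, which is exact because $S$ is projective. By $(*)$ a power of $\zeta\cdot1$ lifts to a self-map $\theta$ of $S\otimes M$.

The restriction of $\theta\otimes1-1\otimes\theta^*$ to $P'$ is the difference of the left and right tensor actions of that power of $\zeta$. This natural operator vanishes on trivial modules, so it is nilpotent on each bounded complex. By (2), applied to $(S\otimes M)\otimes(S\otimes M)^*$, the self-map $\theta$ is central.
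\end{proof}

\section{Central self-maps}\label{Se:Self}

In this section we lift the module of Lemma \ref{Le:Split} to a category with weights and construct self-maps there.

\subsection{A free Hopf algebra}
A \emph{weighted object} is an object of $\TTT$ with a $\mathbb Z$-grading by weight. Morphisms are the $\SL_2$-maps that do not raise weights, and $\gr$ takes their weight preserving part. We write $F_w$ for the part of weight at most $w$.

Let $X$ be as in Lemma \ref{Le:Split}. By (V3) we can write $\St\otimes X=T_0\oplus\dots\oplus T_\ell$ as a $kE$-module, where the $T_i$ are tilting modules that represent the layers, and $T_0=\St$. The action of $R$ is a unitriangular coaction of the Hopf algebra $R^*$. Its matrix coefficients are $E$-equivariant maps from $x_{ij}=T_i^*\otimes T_j$ to $R^*$, for $i<j$. Let $\HH$ be the tensor algebra on $\bigoplus_{i<j}x_{ij}$ with the matrix coproduct
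\[
\Delta(x_{ij})=x_{ij}\otimes1+1\otimes x_{ij}+\sum_{i<h<j}x_{ih}\otimes x_{hj}.
\]
The matrix coefficients give an $E$-equivariant Hopf algebra map $\HH\to R^*$. The $\HH$-comodule $T=\bigoplus_iT_i$ is sent to $\St\otimes X$.

Give $x_{ij}$ the weight $(j-i)^2$ and $T_i$ the weight $i^2$. Then no structure map of $\HH$ or $T$ raises weights, and the generators of $\gr\HH$ are primitive. Let $P$ be the graded dual of $\Phi(\gr\HH)$. This is a shuffle algebra, so it is a connected commutative Hopf algebra in $\VVV$.

An invariant of $P$ of positive tensor length has $p$-th power zero, since that power is a multiple of $p!$. By Lemma \ref{Le:invariants}, the subalgebra generated by finitely many weight components of $P$ therefore has finite length.

\subsection{The category $\UUU$}
Consider the exact category of weighted $\HH$-comodules, where a sequence is exact if it splits as a sequence of weighted objects. Let $\UUU$ be the Verdier quotient of its bounded derived category by the thick ideal generated by $\St_n$. This is a rigid monoidal category. A self-map of $C$ of bidegree $(s,w)$ is a morphism $k(w)\otimes C\to C[s]$, where $k(w)$ is the unit in weight $w$. The assignment $C\mapsto\bar C=\Phi(\gr C)$ is an exact monoidal functor from $\UUU$ to the derived category of graded $P$-modules.

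Let $A$ be the tensor algebra on $\St_n^*\otimes\St_n$ in degree $-1$, with the differential induced by evaluation. Then $A/k$ has terms in $I_n$, and $\St_n\otimes A$ is contractible. So tensoring with $A$ computes morphisms in the Verdier quotient. If $\Omega(M)$ denotes the reduced cobar complex of $\HH$ with coefficients in $M$, we obtain
\begin{equation}\label{Eq:Hom}
\Hom_\UUU(k(w),M[s])=H^s\big((A\otimes F_w\Omega(M))^{\SL_2}\big).
\end{equation}

\begin{Lemma}\label{Le:Lambda}
There is a graded algebra $\Lambda=\bigoplus_{q\le0}\Lambda^q$ in $\VVV$, with projective components and $\Lambda^0=S\otimes S^*$, such that for $Y\in\TTT$ we have
\[
H^q\big((A\otimes\End(\St)\otimes Y)^{\SL_2}\big)\cong\Hom_\VVV(\One,\Lambda^q\otimes\Phi Y),
\]
naturally and compatibly with products.
\end{Lemma}

\begin{proof}
The additive functor $H^q((A\otimes-)^{\SL_2})$ kills $I_n$. By (V1) its restriction to $I_{n-1}$ is a functor on the projective objects of $\VVV$. These are also the injective objects, so the restriction is $\Hom(V_q,\Phi(-))$ for some $V_q\in\VVV$, with $V_0=\One$. Put $\Lambda^q=V_q^*\otimes S\otimes S^*$. This object is projective, so the functor in the lemma is representable on $\TTT/I_n$. The Yoneda lemma turns its products into an algebra structure on $\Lambda$.
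\end{proof}

\begin{Lemma}\label{Le:lift2}
Let $C\in\UUU$, and assume that $\EE_P(\bar C)$ is $\sigma$-bounded with constant $c$.
\begin{enumerate}
\item If $Y$ and $Y'$ are trivial comodules of weights $w$ and $0$, and $s>\sigma w+c$, then $\Hom_\UUU(Y\otimes\St\otimes C,\,Y'\otimes\St\otimes C[s])=0$.
\item A self-map of $\St\otimes C$ of slope $\sigma$ is nilpotent if its image in $\EE_P(S\otimes\bar C)$ is nilpotent.
\item If $\bar\theta$ is a central self-map of $\bar C$ of slope $\sigma$, then a power of $1\otimes\bar\theta$ lifts to a central self-map of $\St\otimes C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{Eq:Hom}, the bigraded endomorphism ring of $\St\otimes C$ is the cohomology of the dg algebra
\[
\bigoplus_W\big(A\otimes\End(\St)\otimes F_W\Omega(C\otimes C^*)\big)^{\SL_2}.
\]
Filter it decreasingly by the excess $s-\sigma w$, where $s$ and $w$ are the degree and the weight in $\Omega(C\otimes C^*)$. This filtration is multiplicative, is indexed by a discrete subgroup of $\mathbb Q$, and is finite for each $W$.

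The differential has three parts. The part coming from $A$ preserves the excess, the weight preserving part of the cobar differential raises it by $1$, and the remainder raises it by more than $1$. By Lemma \ref{Le:Lambda} and the projectivity of $\Lambda$, the page after the first two parts is
\[
\Hom_\VVV(\One,\Lambda\otimes\EE_P(\bar C))[\tau],
\]
where the exponent of $\tau$ is $W-w$. This page vanishes in excess greater than $c$.

Since $A$ lies in degrees at most zero, a cochain of total degree $s$ in the summand $W$ has excess at least $s-\sigma W$. This proves (1), after inserting the factor $Y'\otimes Y^*$. If $s=\sigma W$, the component of excess zero is the one in $A^0$ and of weight $W$, and its class is the image in $\EE_P(S\otimes\bar C)$. A self-map of slope $\sigma$ with zero image thus has positive filtration, and is nilpotent. This proves (2).

In (3) we can assume that $1\otimes\bar\theta$ lies in the center of the displayed page. Its powers have excess zero, so one of them lifts by $(*)$. The lift is central by (2), applied to $(\St\otimes C)\otimes(\St\otimes C)^*$.
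\end{proof}

\begin{Prop}\label{Pr:tower}
For every $m\ge1$ there are objects $\One=C_0,\dots,C_r$ of $\UUU$ with the following properties. Each $C_i$ with $i\ge1$ is the cone of a central self-map of $\St^{\otimes2}\otimes C_{i-1}$ of positive degree, and $\EE_P(\bar C_r)$ is $\frac1m$-bounded.
\end{Prop}

\begin{proof}
Let $P'$ be as in Lemma \ref{Le:lift1}; it has finite length. By Proposition \ref{Pr:fg} and Lemma \ref{Le:invariants}, $\EE_{P'}$ is finite over invariants $\zeta_1,\dots,\zeta_t$ of even degree, with slopes $\sigma_1\ge\dots\ge\sigma_t>0$. By d\'evissage, every $\EE_{P'}(M)$ is finite over them too. Let $r$ be the number of indices with $\sigma_i>1/m$.

We construct $C_i$ so that $\zeta_1,\dots,\zeta_i$ act nilpotently on $\EE_{P'}(\bar C_i)$. Given $C_{i-1}$, the module $\EE_{P'}(\bar C_{i-1})$ is finite over $\zeta_i,\dots,\zeta_t$ and hence $\sigma_i$-bounded. Lemmas \ref{Le:lift1} and \ref{Le:lift2} lift a power of $\zeta_i$ to a central self-map of $\St^{\otimes2}\otimes C_{i-1}$. Its cone $C_i$ has the required property by the long exact sequences. Finally $\EE_{P'}(\bar C_r)$ is $\frac1m$-bounded, and Lemma \ref{Le:lift1}(1) applies.
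\end{proof}

\section{The distinguished point}\label{Se:Zero}

\begin{proof}[Proof of Lemma \ref{Le:Zero}]
Forget the weights, restrict to $E$, use the map $\HH\to R^*$, and localize at $\Fn$. This kills $\St_n$, which is an inflated free $kE$-module. So we obtain an exact monoidal functor from $\UUU$ to the $\Fn$-local objects of $\K(D)$, and we keep the same names for the images. Take $m>\ell^2$ and $C_0,\dots,C_r$ as in Proposition \ref{Pr:tower}.

Call $C$ \emph{full} if $\Gamma_\Fn\One\in\Loc(C)$. Since $\alpha\in\supp(\St)$, we have $\Gamma_\alpha\One\in\Loc(\St)$ in $\K(kE)$. Hence tensoring with $\St$ preserves full objects.

We claim that every $C_i$ is full. Assume that $C=\St^{\otimes2}\otimes C_{i-1}$ is full, let $\theta$ be its self-map with cone $C_i$, and let $Y$ be as in Lemma \ref{Le:dichotomy}. Then $\omega Y\ne0$, because $\omega\Gamma_\Fn\One=\Gamma_\alpha\One\ne0$. The map $\omega(\theta)$ comes from the Verdier quotient of $K^b(\TTT)$ by the thick ideal of $\St_n$. There the endomorphisms of $C$ are computed by $(A\otimes C\otimes C^*)^{\SL_2}$, which is bounded above. As $\theta$ has positive degree, $\omega(\theta)$ is nilpotent. So $\theta\otimes1$ is not invertible on $Y$, and it is nilpotent by Lemma \ref{Le:dichotomy}. Therefore $Y\in\Loc(C_i)$, and $C_i$ is full.

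Let $\beta\colon T/T_0\to T_0[1]$ be the class of the extension $T$ in $\UUU$. The comodule $(T/T_0)^{\otimes j}$ is an iterated extension of trivial comodules of weight at most $j\ell^2$. For large $j$ we have $j>j\ell^2/m+c$, so Lemma \ref{Le:lift2}(1) gives
\[
\beta^{\otimes j}\otimes1_{\St\otimes C_r}=0.
\]
Over $D$, the class $\beta$ is $1_\St\otimes\beta_X$, where $\beta_X$ is the class of $k\subseteq X$. By Lemma \ref{Le:Split}, the fiber $\xi$ of $k\to R^*$ factors through $\beta_X[-1]$. Inflated modules commute with all objects, so $\xi^{\otimes j}\otimes1_{C'}=0$ for the full object $C'=\St^{\otimes(j+1)}\otimes C_r$. Thus $C'$ is a summand of $\cone(\xi^{\otimes j})\otimes C'$, which lies in $\Loc(R^*)=\Loc(R)$.
\end{proof}

\section{The other points of the fiber}\label{Se:Fiber}

In this section we prove Lemma \ref{Le:Fiber}. Let $D_2=(R\otimes R)\rtimes kE$, viewed as a Hopf subalgebra of $D\otimes D$. There are two Hopf projections $\pi_1,\pi_2\colon D_2\to D$, and the coproduct is an algebra map $\Delta\colon D\to D_2$ with $\pi_i\Delta=1$. Let $\Sigma$ be the set of homogeneous primes of $H_{D_2}$ that contract to $\Fm$ under both $\pi_1^*$ and $\pi_2^*$. It contains $\Fq=(\Delta^*)^{-1}(\Fm)$. An element $g\in E(k)$ acts on $D_2$ by conjugation with $g\otimes1$.

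\begin{Lemma}\label{Le:orbit}
The set $\Sigma$ is the $E(k)$-orbit of $\Fq$.
\end{Lemma}

\begin{proof}
We have $H_{kE}/\alpha=k[x]$, where $x$ has degree $2$ for odd $p$ and degree $1$ for $p=2$. Hence also $H_D/\Fm=k[x]$. Since $\pi_1^*$ and $\pi_2^*$ agree on $H_{kE}$, all members of $\Sigma$ contract to the same prime of $H_{D\otimes D}=H_D\otimes H_D$.

The Hopf subalgebra $D_2$ is normal with quotient $kE$, which gives a multiplicative spectral sequence
\[
H^*(E,H_{D_2})\Longrightarrow H_{D\otimes D}.
\]
The finite $H_{D\otimes D}$-module $H_{D_2}$ has a finite filtration with trivial $E$-action on the layers. So the second page is a noetherian module over the permanent cycles, and only finitely many differentials are nonzero. By $(*)$, every even $E$-invariant of $H_{D_2}$ has a power in the image of $H_{D\otimes D}$. Thus all members of $\Sigma$ contract to the same prime of $(H_{D_2})^E$, and they are conjugate under $E(k)$.
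\end{proof}

\begin{Lemma}\label{Le:shear}
For $M\in\Gamma_\Fm\K(D)$ and $\Fr\in\Sigma$ we have $\Loc(\Gamma_\Fr\pi_1^*M)=\Loc(\Gamma_\Fr\pi_2^*M)$.
\end{Lemma}

\begin{proof}
The objects $\pi_i^*M$ are invariant under $E(k)$, so by Lemma \ref{Le:orbit} we can take $\Fr=\Fq$. Let $j\colon D\to D_2$ be the inclusion of $(1\otimes R)\rtimes kE$. The $E$-equivariant map $(g,h)\mapsto(g,gh)$ gives an algebra automorphism $\varphi$ of $D_2$ with $\varphi j=\Delta$. Since $D_2$ is local, $\varphi^*\Gamma_\Fq=\Gamma_{\Fq'}\varphi^*$, where $\Fq'=(j^*)^{-1}(\Fm)$.

Put $Z_i=\varphi^*\Gamma_\Fq\pi_i^*M$. The map $j^*$ is surjective on cohomology rings, so
\[
j^*Z_i\cong\Gamma_\Fm\Delta^*\pi_i^*M\cong M.
\]
The map $\pi_1j$ is the composition $D\to kE\to D$, so $\Fq'$ contracts to $\Fn$ under $\pi_1^*$. Hence $Z_i\cong\pi_1^*\Gamma_\Fn\One\otimes Z_i$, and Lemma \ref{Le:Zero} gives $\Loc(Z_i)=\Loc(\pi_1^*R\otimes Z_i)$. Now $\pi_1^*R=j_!\One$, so $\pi_1^*R\otimes Z_i\cong j_!M$. This does not depend on $i$.
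\end{proof}

\begin{proof}[Proof of Lemma \ref{Le:Fiber}]
Let $0\ne M\in\Gamma_\Fm\K(D)$ and $\Gamma=\Gamma_\Fm\One$. The objects $\pi_1^*M\otimes\pi_2^*\Gamma$ and $\pi_1^*\Gamma\otimes\pi_2^*M$ have support in $\Sigma$, and their components at $\Fr$ are $\Gamma_\Fr\pi_1^*M$ and $\Gamma_\Fr\pi_2^*M$. By Lemma \ref{Le:shear} they generate the same localizing subcategory. Applying $\pi_{1*}$ and the projection formula, we get
\[
\Gamma\otimes\pi_{1*}\pi_2^*M\in\Loc(M\otimes\pi_{1*}\pi_2^*\Gamma)\subseteq\Loc(M).
\]
The base change map $\iota F\to\pi_{1*}\pi_2^*$ is an isomorphism. Indeed, both functors preserve coproducts, and on $\One$ both give an injective resolution of the inflated complex $\RHom_R(k,k)$.

Since $H^*(FM)=H^*(M)$, the object $FM$ is nonzero and lies in $\Gamma_\alpha\K(kE)$. That category is minimal, so $\Gamma_\alpha\One\in\Loc(FM)$. Hence $\Gamma\cong\Gamma\otimes\iota\Gamma_\alpha\One$ lies in $\Loc(M)$.
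\end{proof}

\section{Main result}\label{Se:Main}

\begin{Thm}\label{Th:minimal}
Let $G$ be a finite group scheme over a field $k$ of characteristic $p$ such that $D(G)$ satisfies {\rm(fg)}. For every $\Fp\in\Spec^h(H)$, the localizing ideal $\Gamma_\Fp\K(D(G))$ is minimal.
\end{Thm}

\begin{proof}
Let $0\ne M\in\Gamma_\Fp\K(D(G))$, and let $\LLL$ be the localizing ideal it generates. We must show that $\Gamma_\Fp\One\in\LLL$.

\emph{The identity component.}
The Hopf quotient $D^0=\mathcal O(G^0)\rtimes kG$ is a direct factor of the algebra $D(G)$ and has the same cohomology ring. Choose a compact $Y$ with $\Hom^*(Y,M)\ne0$. Then $M\otimes Y^*$ has a nonzero component in $\K(D^0)$. So we can work in $\K(D^0)$.

\emph{The irrelevant ideal.}
If $\Fp=H^{>0}$, the Koszul object $\One\kos\Fp$ is perfect, so $\Gamma_\Fp\K(D^0)=\Loc(D^0)$. Then $M$ is not acyclic, and $D^0\otimes M$ is a nonzero sum of shifts of $D^0$. This settles the case.

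\emph{Closed points.}
Let $k$ be algebraically closed and $\Fp$ a closed point of $\Proj(H)$, with image $\gamma\in\Spec^h(H_{kG})$. Then $\gamma$ is the irrelevant ideal or a closed point of $\Proj(H_{kG})$. By \cite{FP}, it comes from a subgroup scheme $E\cong(\mathbb Z/p)^r\times\mathbb G_{a(s)}$ of $G$. Choose $E$ of minimal order, and let $f$ be the inclusion of $B=\mathcal O(G^0)\rtimes kE$ in $D^0$.

Let $\Fm_1,\dots,\Fm_t$ be the primes of $H_B$ over $\Fp$. Each $\Gamma_{\Fm_i}\K(B)$ is minimal. For $E\ne1$ this follows from Lemmas \ref{Le:points} and \ref{Le:Fiber}. For $E=1$ it holds because the algebra $\mathcal O(G^0)$ is isomorphic to the group algebra of an abelian $p$-group.

Let $\LLL_i$ be the localizing ideal generated by $f_!\Gamma_{\Fm_i}\K(B)$. It is nonzero, and it is generated as a localizing subcategory by a compact object of $\Gamma_\Fp\K(D^0)$. The object $f_!\One$ is inflated from $kG\otimes_{kE}k$, whose support contains $\gamma$. So the ideal of $\K(kG)$ generated by this module contains $\Gamma_\gamma\One$. It follows that the $\LLL_i$ together generate $\Gamma_\Fp\K(D^0)$.

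Let $I$ be the set of $i$ such that $\Gamma_{\Fm_i}f^*\LLL\ne0$. For $i\in I$, minimality and the relation $f_!f^*\LLL\subseteq\LLL$ give $\LLL_i\subseteq\LLL$. For $i\notin I$, the objects of $f_!\Gamma_{\Fm_i}\K(B)$ are orthogonal to $\LLL$ on both sides, since $f_!\cong f_*$. In particular $I$ is nonempty. By compact generation, the $\LLL_i$ with $i\in I$ and those with $i\notin I$ generate two orthogonal ideals. Lemma \ref{Le:connected} shows that the second is zero, so $\LLL=\Gamma_\Fp\K(D^0)$.

\emph{Arbitrary points.}
We use generic points as in \cite{BIKP}. Let $k$ and $\Fp\in\Proj(H)$ be arbitrary. Choose $a_0,\dots,a_d\in H$ of the same even degree that give a Noether normalization of $H/\Fp$. Let $K$ be an algebraic closure of $k(t_1,\dots,t_d)$, and put $b_i=a_i-t_ia_0$. Identify the subfield $L=k(a_1/a_0,\dots,a_d/a_0)$ of $H_\Fp$ with $k(t_1,\dots,t_d)\subseteq K$.

For $Z\in\Gamma_\Fp\K(D^0)$ and compact $Y$, the module $\Hom^*(Y,Z)$ is an $L$-vector space. So the sequence $b$ is regular on $\Hom^*(Y,Z)\otimes_kK$, and
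\[
\Hom^*(Y_K,Z_K\kos b)=\Hom^*(Y,Z)\otimes_LK.
\]
This has two consequences. First, the restriction of $Z_K\kos b$ to $k$ is a direct sum of copies of $Z$. Second, for $Z\ne0$, the support of $Z_K\kos b$ is the set of homogeneous primes of $(H_\Fp/\Fp H_\Fp)\otimes_LK$. This is a finite set of closed points of $\Proj(H_K)$, independent of $Z$.

By the previous step, $(\Gamma_\Fp\One)_K\kos b$ lies in the localizing ideal generated by $M_K$. Restriction of scalars sends this ideal into $\LLL$. Hence $\Gamma_\Fp\One\in\LLL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Condition (fg) is \cite[Theorem 7.1]{Ne}. A localizing ideal is generated by its intersections with the nonzero ideals $\Gamma_\Fp\K(D(G))$, so Theorem \ref{Th:minimal} gives (1).

If $\Fp$ lies in the supports of $M$ and $M'$, then $\Gamma_\Fp\One$ lies in the ideal generated by $M$. So the nonzero object $\Gamma_\Fp M'$ lies in the ideal generated by $M\otimes M'$. This gives one inclusion in (3), and the other is clear.

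A thick ideal consists of the compact objects in the localizing ideal it generates, and the supports of compact objects are exactly the closed sets. This gives the bijection in (2). The description of the spectrum follows from \cite[Theorem 5.2]{Ba}, whose proof applies to braided categories.
\end{proof}

\begin{Remark}\label{Re:formality}
Here is the example mentioned in the introduction. Let $p=2$, and let an involution act on $Z=k[[v_1,v_2,t]]$ by exchanging $v_1$ and $v_2$ and sending $t$ to $t+v_1v_2$. Let $\Fm$ be the maximal ideal and $V=\Fm/\Fm^2$. The extension class between $\Tor_1^Z(k,k)$ and $\Tor_2^Z(k,k)$ is represented by
\[
0\to\Lambda^2V\to V\otimes V\to\Fm/\Fm^3\to V\to0.
\]
It sends the invariant $t\in V$ to the nonzero class of $v_1\wedge v_2$ in $H^2(\mathbb Z/2,\Lambda^2V)$. Thus $k\otimes^{\mathbb L}_Zk$ is not equivariantly formal, contrary to Lemma 3.1 in the arXiv version of \cite{Ne}. This is not a counterexample to (fg).
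\end{Remark}

\begin{thebibliography}{CFNO}

\bibitem[Ba]{Ba} P.~Balmer, The spectrum of prime ideals in tensor triangulated categories, J. Reine Angew. Math. 588 (2005).

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik, New incompressible symmetric tensor categories in positive characteristic, Duke Math. J. 172 (2023).

\bibitem[BIK1]{BIK1} D.~Benson, S.~Iyengar, H.~Krause, Local cohomology and support for triangulated categories, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[BIK2]{BIK2} D.~Benson, S.~Iyengar, H.~Krause, Stratifying triangulated categories, J. Topol. 4 (2011).

\bibitem[BIK3]{BIK3} D.~Benson, S.~Iyengar, H.~Krause, Stratifying modular representations of finite groups, Ann. of Math. 174 (2011).

\bibitem[BIKP]{BIKP} D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova, Stratification for module categories of finite group schemes, J. Amer. Math. Soc. 31 (2018).

\bibitem[Ca]{Ca} J.~Carlson, The variety of an indecomposable module is connected, Invent. Math. 77 (1984).

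\bibitem[Co1]{Co1} K.~Coulembier, Monoidal abelian envelopes, Compos. Math. 157 (2021).

\bibitem[Co2]{Co2} K.~Coulembier, On geometrically reductive tensor categories, arXiv:2605.19167.

\bibitem[CF]{CF} K.~Coulembier, J.~Flake, The Benson--Etingof--Ostrik conjecture for finite tensor categories, arXiv:2610.04096.

\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton, V.~Ostrik, Maximal nilpotence for higher Verlinde categories, arXiv:2611.14810.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, Elliptic Hopf algebras, J. London Math. Soc. 43 (1991).

\bibitem[Fr]{Fr} E.~Friedlander, Support theory for extended Drinfeld doubles, arXiv:2102.02453.

\bibitem[FN]{FN} E.~Friedlander, C.~Negron, Support theory for Drinfeld doubles of some infinitesimal group schemes, arXiv:2107.13102.

\bibitem[FP]{FP} E.~Friedlander, J.~Pevtsova, Representation-theoretic support spaces for finite group schemes, Amer. J. Math. 127 (2005).

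\bibitem[HS]{HS} M.~Hopkins, J.~Smith, Nilpotence and stable homotopy theory II, Ann. of Math. 148 (1998).

\bibitem[Kr1]{Kr1} H.~Krause, Smashing subcategories and the telescope conjecture: an algebraic approach, Invent. Math. 139 (2000).

\bibitem[Kr2]{Kr2} H.~Krause, The stable derived category of a noetherian scheme, Compos. Math. 141 (2005).

\bibitem[La]{La} E.~Lau, Perfect complexes on finite flat affine groupoids, arXiv:2602.19269.

\bibitem[MM]{MM} J.~Milnor, J.~Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965).

\bibitem[Ne]{Ne} C.~Negron, Finite generation of cohomology for Drinfeld doubles of finite group schemes, Selecta Math. 27 (2021), arXiv:2005.14106.

\bibitem[NP]{NP} C.~Negron, J.~Pevtsova, Hypersurface support and prime ideal spectra for stable categories, arXiv:2101.00141.

\bibitem[Pa]{Pa} J.~Palmieri, Stable homotopy over the Steenrod algebra, Mem. Amer. Math. Soc. 151 (2001).

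\bibitem[Sh]{Sh} A.~Sherman, Semi-exact functors and the conjecture of Coulembier and Flake, arXiv:2611.24471.

\end{thebibliography}

\end{document}
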